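# Anisotropic electrokinetic flow with measurable coefficients: existence, blow-up and non-uniqueness of suitable weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes–Nernst–Planck–Poisson system in a bounded Lipschitz domain of $\mathbb R^3$. Suitable weak solutions are shown to exist for any number of species, bounded measurable diffusion and permittivity tensors, mixed boundary conditions for the potential, and all data of finite energy. In this generality neither boundedness nor uniqueness holds: a smooth solution can blow up and then continue in two ways, both satisfying the energy equality. Without flow this happens even for scalar diffusivities, which answers a question of Bothe, Fischer, Pierre and Rolland.

## 1 Introduction

Electric fields are used to pump and stir electrolytes in channels too small for moving parts. In a liquid crystal or a composite medium the mobility of an ion depends on its direction of motion. It also differs between species and may jump in space or change in time. We therefore consider, in $Q=\Omega\times(0,T)$,

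$$
\begin{aligned}
\partial_t v+(v\cdot\nabla)v-\Delta v+\nabla p+\rho\nabla\psi&=0,\qquad \nabla\cdot v=0,\\
\partial_t c_i+\nabla\cdot\big(c_iv-\Lambda_i(\nabla c_i+z_ic_i\nabla\psi)\big)&=0,\qquad i=1,\dots,N,\\
-\nabla\cdot(\mathcal E\nabla\psi)&=\rho:=\textstyle\sum_i z_ic_i .
\end{aligned}\tag{1.1}
$$

Here $v$ is the velocity and $\psi$ the electric potential. The species with valence $z_i$ has concentration $c_i$ and diffusion tensor $\Lambda_i$, and $\mathcal E$ is the permittivity. On $\Gamma=\partial\Omega$ we impose no-slip and no-flux conditions, together with

$$\psi=\psi_D\ \text{ on }\Gamma_D,\qquad \mathcal E\nabla\psi\cdot n+\tau\psi=\xi\ \text{ on }\Gamma\setminus\Gamma_D .$$

For scalar diffusivities, weak solutions in three dimensions were constructed by Schmuck [14] for two species, and by Fischer and Saal [6] for several species with Robin conditions. Bothe, Fischer, Pierre and Rolland [3] treated the system without flow for measurable scalar diffusivities depending on space and time. They state uniqueness as an open problem. Boundedness and uniqueness are known under structural conditions, for instance for two species in a Stokes flow [5]. For uniqueness in two dimensions see [11].

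The closest work is that of Hömberg, Lasarzik and Plato [8]. They obtain weak solutions with an energy inequality for $z=(1,-1)$, $\Lambda_1=\Lambda_2=I+\lambda d\otimes d$ and $\mathcal E=I+\varepsilon d\otimes d$. They require a Lipschitz director $d$ tangent to $\Gamma$, a smooth domain, Robin conditions and $L^2$ data. For $\lambda=\varepsilon$ and Stokes flow, Cavalleri and Plato [4] prove boundedness and uniqueness.

We first remove all of these restrictions from the theorem of [8]. The dissipation is a sum of squares, so it can be measured in the metric $\mathcal E$ *before* it is expanded. This is the tensor version of an argument in [3], from which we also take the use of cut-off functions. Near $\Gamma_D$ the resulting estimates degenerate. A new Hardy-type inequality (Lemma 4.4) nevertheless controls the transport term up to the boundary.

We then show that the solutions need not be bounded or unique. Choosing the coefficients to fit a singular solution is in the spirit of Pierre and Schmitt [13]. Non-uniqueness through expanding self-similar solutions follows the programme of Jia and Šverák [9], and we localize as in [1]. The reduction to scalar diffusivities uses convex integration, cf. [2, 12].

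Section 2 states the results and Section 3 collects standard tools. Existence is proved in Section 4, and the singular solutions are built in Section 5. The Appendix contains three auxiliary lemmas.

## 2 Main results

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and put $\delta(x)=\operatorname{dist}(x,\Gamma)$. The space $L^2_\sigma$ is the closure of the solenoidal test fields $C^\infty_{c,\sigma}(\Omega)$, and $C_w$ denotes weak continuity. Set

$$V=\{\phi\in H^1(\Omega):\phi=0\text{ on }\Gamma_D\},\qquad \mathfrak a(\varphi,\phi)=\int_\Omega\mathcal E\nabla\varphi\cdot\nabla\phi+\int_\Gamma\tau\varphi\phi .$$

We extend $\psi_D$ to $\Omega$ so that $\mathfrak a(\psi_D,\cdot)=0$ on $V$. By the maximum principle this extension is a bounded operation on $H^1\cap L^\infty$. With $\varphi=\psi-\psi_D\in V$, the Poisson equation reads

$$\mathfrak a(\varphi,\phi)=\int_\Omega\rho\phi+\langle\xi,\phi\rangle\qquad\text{for all }\phi\in V\cap L^\infty(\Omega).\tag{2.1}$$

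**Assumption 2.1.**

1. $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain, and $z_1,\dots,z_N\in\mathbb R$.
2. $\Lambda_i\in L^\infty(Q)^{3\times3}$ and $\mathcal E\in L^\infty(\Omega)^{3\times3}$ are uniformly positive definite, and $\mathcal E$ is symmetric.
3. $\Gamma_D\subset\Gamma$ is measurable, $0\le\tau\in L^\infty(\Gamma)$, $\xi\in W^{1,1}(0,T;H^{-1/2}(\Gamma))$ and $\psi_D\in W^{1,1}(0,T;H^1\cap L^\infty)$.
4. $v_0\in L^2_\sigma$, $c_{i0}\ge0$, $c_{i0}\ln c_{i0}\in L^1(\Omega)$, and (2.1) has a solution $\varphi_0\in V$ at $t=0$.

If $\Gamma_D$ is a null set we take $\psi_D=0$. If in addition $\tau=0$ (the Neumann case), we require $\int_\Omega\rho_0+\langle\xi(t),1\rangle=0$ for all $t$ and normalize $\int_\Gamma\psi=0$.

With $g_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\nabla\psi$, the energy and the dissipation are

$$\mathcal F=\int_\Omega\Big(\tfrac12|v|^2+\sum_ic_i(\ln c_i-1)+\rho\psi_D\Big)+\tfrac12\mathfrak a(\varphi,\varphi),\qquad \mathcal W=\int_\Omega\Big(|\nabla v|^2+\sum_i\Lambda_ig_i\cdot g_i\Big).$$

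**Definition 2.2 (Suitable weak solutions).** We call $(v,c,\psi)$ a suitable weak solution if

$$v\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_0),\qquad 0\le c_i\in C_w([0,T];L^1),\qquad \varphi\in C_w([0,T];V),$$

$$\sqrt{c_i}\in L^2(0,T;H^1_{\rm loc}),\qquad g_i\in L^2(Q),\qquad c_iv\in L^1(Q),$$

and if the following holds for every $t\in[0,T]$. Equation (2.1) is satisfied; for all $w\in C^\infty_{c,\sigma}(\Omega)$ and $\phi\in C^1(\mathbb R^3)$,

$$\int_\Omega(v(t)-v_0)\cdot w+\int_0^t\!\!\int_\Omega\nabla v:\nabla w+\big((v\cdot\nabla)v+\rho\nabla\psi\big)\cdot w=0,\tag{2.2}$$

$$\int_\Omega(c_i(t)-c_{i0})\phi+\int_0^t\!\!\int_\Omega\big(\sqrt{c_i}\,\Lambda_ig_i-c_iv\big)\cdot\nabla\phi=0;\tag{2.3}$$

and

$$\mathcal F(t)+\int_0^t\mathcal W\le\mathcal F(0)+\int_0^t\Big(\langle\partial_t\xi,\varphi\rangle+\int_\Omega\rho\,\partial_t\psi_D\Big).\tag{2.4}$$

**Theorem 2.3 (Existence).** Under Assumption 2.1 there is a suitable weak solution for which $\delta\nabla\sqrt{c_i}$, $\delta z_i\sqrt{c_i}\nabla\psi$ and $\delta\rho$ belong to $L^2(Q)$. Moreover:

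(a) If $\Gamma_D=\emptyset$ and $\xi\in L^\infty(0,T;L^\ell(\Gamma))$ for some $\ell>2$, the weight $\delta$ can be omitted.

(b) If in addition $\Gamma\in C^{1,1}$, $\mathcal E$ and $\tau$ are Lipschitz, and $\xi\in L^2(0,T;H^{1/2}(\Gamma))$, then $\psi\in L^2(0,T;H^2(\Omega))$.

In case (a), interpolation gives $c_i\in L^{5/3}(Q)$ and $\nabla c_i,\ \rho\nabla\psi\in L^{5/4}(Q)$, so the test functions of [8] are admissible by density. Hence Theorem 2.3 contains the main theorem of [8], including all the regularity asserted there.

In the next two theorems $\Omega$ is the unit ball, $\mathcal E=I$, $\Gamma_D=\emptyset$, $\tau=1$ and $\xi=0$. The initial time is $-t_0$ for some small $t_0>0$.

**Theorem 2.4 (Blow-up and non-uniqueness).** In each of the following cases there are symmetric, bounded, uniformly positive definite tensors $\Lambda_i$, smooth except at $(x,t)=(0,0)$, and smooth positive initial concentrations, with $v_0=0$, for which the stated conclusion holds.

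(a) For $z=(1,-1)$ there is a smooth solution on $[-t_0,0)$ with $v=0$ and $c_i(0,t)=\mathrm{const}_i/|t|$. No suitable weak solution with these data has bounded concentrations on $\Omega\times(-t_0,0)$.

(b) For $z=(Z,Z,Z,1,-1)$, with a suitable integer $Z$, there are two different suitable weak solutions on $[-t_0,t_0]$. Both have $v=0$, are smooth for $t\neq0$, satisfy $\sqrt{c_i}\in L^2(-t_0,t_0;H^1)$, and fulfil (2.4) with equality.

**Theorem 2.5 (Scalar diffusivities).** Consider (1.1) with $v=0$ and without the momentum equation. There are measurable scalar diffusivities $\Lambda_i=D_iI$, bounded above and below by positive constants, and smooth positive data, such that:

(a) for $z=(1,-1)$ no suitable weak solution is bounded on $\Omega\times(-t_0,0)$;

(b) for $z=(Z,Z,Z,1,-1)$ there are two different suitable weak solutions, both with $\sqrt{c_i}\in L^2(-t_0,t_0;H^1)$ and with equality in (2.4).

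**Remark 2.6.** The data and solutions in Theorem 2.5 lie in the classes of [3, Theorems 1 and 2], so the uniqueness question posed there has a negative answer. Our counterexamples use time-dependent diffusivities. We do not decide boundedness or uniqueness for time-independent coefficients, such as those of [8], nor uniqueness for two species.

## 3 Preliminaries

### 3.1 Lipschitz domains

We use Hardy's inequality $\|w/\delta\|_2\le C\|\nabla w\|_2$ on $H^1_0(\Omega)$ and the compactness of the trace $H^1(\Omega)\to L^q(\Gamma)$ for $q<4$.

Let $B_x=B(x,\delta(x)/4)$. A family of such balls covers $\Omega$ with bounded overlap. By the cone property, every $x\in\Omega$ is the first point of a finite chain $x_0,x_1,\dots$ with

$$|x_{j+1}-x_j|\le\delta(x_j)/8,\qquad \delta(x_j)\ge C^{-1}\theta^j\delta(x),\tag{3.1}$$

whose last point satisfies $\delta\ge C^{-1}$. The constants $C$ and $\theta>1$ depend only on $\Omega$.

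### 3.2 The Poisson–Boltzmann equation

Outside the Neumann case, $\mathfrak a$ is coercive on $V$.

**Lemma 3.1.** Let $\mathfrak a$ be coercive, $\xi\in L^\infty(\Gamma)$ and $\psi_D\in H^1\cap L^\infty$. For each $\mu\in C(\overline\Omega)^N$, equation (2.1) with $c_i=\exp(\mu_i-z_i\psi)$ has a unique solution $\varphi\in V\cap L^\infty$. The map $\mu\mapsto\varphi$ is locally bounded into $L^\infty$ and continuous into $V$.

*Proof.* The charge $\rho$ is a nonincreasing function of $\varphi$. Truncate its argument at $\pm M$. The resulting monotone problem has a unique solution.

By comparison, $|\varphi|\le\Phi$, where $\Phi\in V$ solves $\mathfrak a(\Phi,\phi)=K\int_\Omega\phi+K\int_\Gamma\phi$ and $K$ bounds $|\xi|$ and $|\rho|_{\varphi=0}|$. Stampacchia's truncation argument shows that $\Phi$ is bounded. So the truncation is inactive for large $M$. Uniqueness and continuity follow by testing the difference of two equations with the difference of the solutions. ∎

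### 3.3 Stable double values

We call $u^*$ a *stable double value* of a continuous map $\Phi$ from an open subset of $\mathbb R^m$ to $\mathbb R^m$ if there are bounded open sets $O_1,O_2$, with disjoint closures in the domain, such that $\deg(\Phi,O_j,u^*)\neq0$ for $j=1,2$. Such a value has at least two preimages. It remains a stable double value under perturbations of $\Phi$ that are uniformly small on $\overline O_1\cup\overline O_2$.

## 4 Existence of suitable weak solutions

We assume that $\mathfrak a$ is coercive and treat the Neumann case at the end.

### 4.1 The discretized system

We discretize in the electrochemical potentials $\mu_i=\ln c_i+z_i\psi$, as in the entropy method of [10], but solve the Poisson equation exactly.

Let $h=T/n$ and $t_k=kh$. Let $X_n$ be the space of polynomials of degree at most $n$. Let $Y_n\subset C^\infty_{c,\sigma}(\Omega)$ be increasing finite-dimensional spaces whose union is $C^1$-dense in $C^\infty_{c,\sigma}(\Omega)$. Let $\Lambda_i^k$ be the mean of $\Lambda_i$ over $(t_{k-1},t_k)$, and put $\psi_D^k=\psi_D(t_k)$ and $\xi^0=\xi(0)$. For $k\ge1$ choose $\xi^k\in L^\infty(\Gamma)$ with $\|\xi^k-\xi(t_k)\|_{H^{-1/2}}\le h^2$. In case (a) we take truncations of $\xi(t_k)$, which are bounded in $L^\ell(\Gamma)$.

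Starting from the given initial data, we seek $(v^k,\mu^k)\in Y_n\times X_n^N$ such that, for all $\phi\in X_n$ and $w\in Y_n$,

$$
\begin{aligned}
&\int_\Omega(c_i^k-c_i^{k-1})\phi+h\int_\Omega c_i^k(\Lambda_i^k\nabla\mu_i^k-v^k)\cdot\nabla\phi+h^2\int_\Omega\mu_i^k\phi=0,\\
&\int_\Omega(v^k-v^{k-1})\cdot w+h\int_\Omega\nabla v^k:\nabla w+\Big((v^k\cdot\nabla)v^k+\sum_ic_i^k\nabla\mu_i^k\Big)\cdot w=0 .
\end{aligned}\tag{4.1}
$$

Here $\varphi^k$ and $c^k$ are obtained from $\mu^k$ by Lemma 3.1. Note that $g_i^k=\sqrt{c_i^k}\,\nabla\mu_i^k$.

**Proposition 4.1.** System (4.1) has a solution, and

$$\mathcal F^k-\mathcal F^{k-1}+h\mathcal W^k+h^2\|\mu^k\|_2^2\le\langle\xi^k-\xi^{k-1},\varphi^k\rangle+\int_\Omega\rho^{k-1}(\psi_D^k-\psi_D^{k-1}).\tag{4.2}$$

*Proof.* For arbitrary $(v^k,\mu^k)$, insert $\phi=\mu_i^k$ and $w=v^k$ in the left-hand sides of (4.1) and add. The coupling terms cancel and the convective term vanishes. Since $\varphi^k$ is bounded, (2.1) gives

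$$\int_\Omega(\rho^k-\rho^{k-1})\varphi^k=\mathfrak a(\varphi^k-\varphi^{k-1},\varphi^k)-\langle\xi^k-\xi^{k-1},\varphi^k\rangle .$$

By convexity, the sum is therefore at least the left-hand side of (4.2) minus its right-hand side. Because $\psi_D$ is bounded,

$$\mathcal F^k\ge C^{-1}\Big(\|v^k\|_2^2+\|\varphi^k\|_{H^1}^2+\sum_i\int_\Omega c_i^k\ln(2+c_i^k)\Big)-C.\tag{4.3}$$

Thus the sum is positive on a large sphere in $Y_n\times X_n^N$. Brouwer's theorem yields a solution, and it satisfies (4.2). ∎

### 4.2 Energy estimates

**Proposition 4.2 (Energy estimate I).** For large $n$,

$$\max_k\mathcal F^k+\sum_kh\big(\|\nabla v^k\|_2^2+\|g^k\|_2^2+h\|\mu^k\|_2^2\big)\le C.$$

*Proof.* By (4.3), the right-hand side of (4.2) is at most $C\beta_k(C+\mathcal F^k+\mathcal F^{k-1})$, where

$$\beta_k=\|\xi^k-\xi^{k-1}\|_{H^{-1/2}}+\|\psi_D^k-\psi_D^{k-1}\|_\infty .$$

We have $\sum_k\beta_k\le C$ and $\max_k\beta_k\to0$, so the discrete Gronwall lemma applies. ∎

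The next two lemmas concern a fixed time. We assume that $c_i\in H^1\cap L^\infty$ is bounded away from zero and that $\psi\in H^1$ solves $-\nabla\cdot(\mathcal E\nabla\psi)=\rho$. Put

$$e=\rho^2+\sum_i\big(|\nabla\sqrt{c_i}|^2+z_i^2c_i|\nabla\psi|^2\big),\qquad m=\sum_i\|c_i\|_1 .$$

**Lemma 4.3 (Energy estimate II).** For every ball $B_x$, with radius $r$,

$$\int_\Omega\delta^2e\le C(\|g\|_2^2+m),\qquad \int_{B_x}e\le C\Big(\|g\|_2^2+\frac1r\Big).\tag{4.4}$$

If $b=\mathcal E\nabla\psi\cdot n\in L^\ell(\Gamma)$ with $\ell>2$, then

$$\int_\Omega e\le C\|g\|_2^2+C(\|b\|_{L^\ell(\Gamma)})\,m.\tag{4.5}$$

*Proof.* Writing $|a|_{\mathcal E}^2=\mathcal Ea\cdot a$, we have

$$\sum_i|g_i|_{\mathcal E}^2=\sum_i\big(4|\nabla\sqrt{c_i}|_{\mathcal E}^2+z_i^2c_i|\nabla\psi|_{\mathcal E}^2\big)+2\,\mathcal E\nabla\psi\cdot\nabla\rho .$$

If $\eta$ is Lipschitz and vanishes on $\Gamma$, testing the Poisson equation with $\eta^2\rho$ gives

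$$\int_\Omega\eta^2\mathcal E\nabla\psi\cdot\nabla\rho=\int_\Omega\eta^2\rho^2-2\int_\Omega\eta\rho\,\mathcal E\nabla\psi\cdot\nabla\eta .$$

Since $|\rho|\le C\sum_iz_i^2c_i$, Young's inequality yields

$$\int_\Omega\eta^2e\le C\int_\Omega\eta^2|g|^2+C\int_\Omega|\rho|\,|\nabla\eta|^2 .$$

The choice $\eta=\delta$ gives the first estimate in (4.4). For the second, take $\eta=\zeta^2$, where $\zeta$ is a cut-off between $B_x$ and its double. Then absorb the last term using $|\rho|\zeta^2|\nabla\zeta|^2\le\epsilon\zeta^4\rho^2+C_\epsilon|\nabla\zeta|^4$.

For (4.5) take $\eta=1$. The only new term is $2\int_\Gamma b\rho$. It is bounded by $C\|b\|_{L^\ell(\Gamma)}\sum_i\|\sqrt{c_i}\|^2_{L^{2\ell'}(\Gamma)}$. Since $2\ell'<4$, it can be absorbed by Ehrling's lemma. ∎

**Lemma 4.4 (Transport up to the boundary).** For all $w\in H^1_0(\Omega)$,

$$\|\sqrt{c_i}\,w\|_2\le C\big(1+\sqrt m+\|g\|_2\big)\|\nabla w\|_2 .$$

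*Proof.* Put $u=\sqrt{c_i}$, and let $\bar u_x$ be its mean over $B_x$. Along the chain (3.1), Poincaré's inequality and (4.4) give

$$|\bar u_{x_{j+1}}-\bar u_{x_j}|\le C\big(\delta(x_j)^{-1/2}\|g\|_2+\delta(x_j)^{-1}\big).$$

Summing the geometric series, we obtain $\bar u_x\le C(\sqrt m+r^{-1/2}\|g\|_2+r^{-1})$. Hence

$$\|u\|_{L^3(B_x)}\le Cr\,\bar u_x+Cr^{1/2}\|\nabla u\|_{L^2(B_x)}\le C(1+\sqrt m+\|g\|_2).$$

Moreover,

$$\int_{B_x}u^2|w|^2\le\|u\|_{L^3(B_x)}^2\|w\|_{L^6(B_x)}^2\le C\|u\|^2_{L^3(B_x)}\int_{B_x}\Big(|\nabla w|^2+\frac{|w|^2}{\delta^2}\Big).$$

Sum over the covering and apply Hardy's inequality. ∎

### 4.3 Limit passage

*Proof (of Theorem 2.3).* Let $v_n,c_n,\varphi_n,g_n$ be the interpolants that are constant on each $(t_{k-1},t_k]$.

**Equi-integrability.** By (4.3) and Proposition 4.2, the functions $c_n(t)$ are equi-integrable, uniformly in $n$ and $t$. By (4.4), $\sqrt{c_n}$ is bounded in $L^2(0,T;H^1(\Omega'))$ for every $\Omega'\Subset\Omega$. So on $\Omega'\times(0,T)$ the sequence $c_n$ is bounded in $L^{5/3}$, $\nabla c_n$ in $L^{5/4}$, and $c_nv_n$ in $L^{10/9}$. Near the boundary, Lemma 4.4 gives

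$$\int_0^T\!\!\int_{\{\delta<\epsilon\}}c_n|v_n|\le C\sup_t\|c_n(t)\|_{L^1(\{\delta<\epsilon\})}^{1/2}\int_0^T(1+\|g_n\|_2)\|\nabla v_n\|_2 .$$

The right-hand side tends to zero with $\epsilon$, uniformly in $n$. Thus $c_nv_n$ is equi-integrable on $Q$. Also, $\sqrt{c_n}g_n$ is bounded in $L^2(0,T;L^1)$.

**Compactness.** Sum (4.1) over $k$. The terms containing $h^2\mu^k$ contribute $O(\sqrt h)$. For fixed $\phi\in\bigcup_nX_n$ and $w\in\bigcup_nY_n$, the functions $\int c_n(t)\phi$ and $\int v_n(t)\cdot w$ are therefore asymptotically equicontinuous in $t$. By the theorems of Arzelà–Ascoli and Dunford–Pettis, a subsequence satisfies

$$c_n(s_n)\rightharpoonup c(t)\ \text{ in }L^1,\qquad v_n(s_n)\rightharpoonup v(t)\ \text{ in }L^2_\sigma\qquad\text{whenever }s_n\to t,$$

with weakly continuous limits.

Spatial mollifications of $c_n$ and $v_n$ then converge pointwise and boundedly. The mollification error is uniformly small by the gradient bounds, and thin boundary strips carry uniformly small mass. Hence $c_n\to c$ in $L^1(Q)$, while $\sqrt{c_n}\to\sqrt c$ and $v_n\to v$ in $L^2(Q)$.

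Every weak limit point of $\varphi_n(t)$ solves (2.1), and that solution is unique. So $\varphi_n(t)\rightharpoonup\varphi(t)$ in $V$ for all $t$. The same argument shows that $\varphi$ is weakly continuous.

**Identification.** We obtain $\sqrt{c_n}\nabla\psi_n\rightharpoonup\sqrt c\,\nabla\psi$ in $L^1(Q)$, hence $g_n\rightharpoonup g$ in $L^2(Q)$ and $\sqrt{c_n}g_n\rightharpoonup\sqrt c\,g$ in $L^1(Q)$. Vitali's theorem gives $c_nv_n\to cv$ in $L^1(Q)$. In the summed equations $\Lambda_i^k$ may be replaced by $\Lambda_i$, because the other factors are piecewise constant in time. Since

$$\sum_i\sqrt{c_i}\,g_i=\nabla\sum_ic_i+\rho\nabla\psi,$$

we obtain (2.2) and (2.3), first for the discrete test functions and then by density.

Now sum (4.2) up to the first grid point $t^+\ge t$. The right-hand side becomes

$$\int_0^{t^+}\Big(\langle\partial_t\xi,\varphi_n\rangle+\int_\Omega\rho_n(s-h)\,\partial_t\psi_D\Big)ds+O(h),$$

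where $\rho_n=\rho_0$ for negative times. It converges by dominated convergence. Weak lower semicontinuity of the left-hand side gives (2.4) for every $t$.

The weighted bounds follow from (4.4). Assertion (a) follows from (4.5) with $b=\xi^k-\tau\psi^k$, which is bounded in $L^{\min(\ell,4)}(\Gamma)$. Assertion (b) follows from $\rho\in L^2(Q)$ and $H^2$-regularity for the conormal problem [7, Chapter 2].

**The Neumann case.** Run the scheme with $\tau=h$ and $\xi^0=\xi(0)+h\varphi_0|_\Gamma$. Add constants to the $\xi^k$ so that $\langle\xi^k,1\rangle=\langle\xi(0),1\rangle$. The increments $\xi^k-\xi^{k-1}$ then annihilate constants, and Gronwall's lemma bounds $\|\nabla\varphi^k\|_2^2+h\|\varphi^k\|_{L^2(\Gamma)}^2$. Thus $h\varphi^k\to0$ in $H^1$. The limit passage is unchanged once the boundary mean is subtracted from $\varphi^k$. ∎

## 5 Blow-up and non-uniqueness

We now work in the unit ball and write $r=|x|$. Each solution in Sections 5.2 and 5.3 has a potential that is, at any fixed time, radial about some point. Then $\rho\nabla\psi$ is a gradient, and $v=0$ solves the momentum equation.

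### 5.1 The outer solution

Choose smooth functions $b_0,b_1$ on $(0,1]$ with $b_0>0$, $b_0'<0$ and $b_1>0$ on $(0,1)$, such that

$$(b_0,b_1)=(r^{-2},r^{-1})\ \text{ for }r\le\tfrac12,\qquad (b_0,b_1)=\big(1+(1-r)^2,\ 1-r^3\big)\ \text{ near }r=1 .$$

Put

$$\bar c=b_0-t\,b_1'/r^2,\qquad \bar D=-b_1/(r^2\partial_r\bar c).$$

For small $|t|$ both functions are smooth and positive on $\frac14\le r\le1$. They satisfy $\partial_t\bar c=\nabla\cdot(\bar D\nabla\bar c)$, with zero flux at $r=1$. For $r\le\frac12$,

$$\bar c=r^{-2}+tr^{-4},\qquad \bar D=(2+4t/r^2)^{-1}.\tag{5.1}$$

If $\sum_iz_ia_i=0$, then $c_i=a_i\bar c$ and $\psi=0$ solve (1.1) away from the origin, with $\Lambda_i=\bar DI$.

### 5.2 A collapsing solution

We look for $c_i=|t|^{-1}\hat c_i(y)$, $\psi=\hat\psi(y)$ and $\Lambda_i=\hat\Lambda_i(y)$, where $y=x/\sqrt{-t}$. With $\mathcal Sf=f+\frac12y\cdot\nabla f$, the equations become

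$$\nabla\cdot\big(\hat\Lambda_i(\nabla\hat c_i+z_i\hat c_i\nabla\hat\psi)\big)=\mathcal S\hat c_i,\qquad-\Delta\hat\psi=\sum_iz_i\hat c_i .\tag{5.2}$$

**Proposition 5.1.** Let $z_i$ be nonzero integers, and let $a_i>0$ satisfy $\sum_iz_ia_i=0$. Then (5.2) has a smooth solution on $\mathbb R^3$ with $\hat c_i>0$, with $\hat\Lambda_i$ symmetric positive definite, and with $\hat\psi$ radial about a point. For large $|y|$,

$$\hat\psi=0,\qquad\hat c_i=a_i(|y|^{-2}-|y|^{-4}),\qquad\hat\Lambda_i=(2-4|y|^{-2})^{-1}I.\tag{5.3}$$

Each field $\nabla\hat c_i+z_i\hat c_i\nabla\hat\psi$ has exactly one zero.

*Proof.* We construct fluxes that make an acute angle with the driving forces. The potential serves to move the maximum of each electrochemical potential to a point where $\mathcal S\hat c_i<0$.

**Step 1: The potential.** Let $\gamma=e^{-|y|^2}$ and $M(r)=\int_0^r\gamma(s) s^2ds$. The radial field

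$$J_0=\frac{|y|^3\gamma-M(|y|)}{2|y|^3}\,y$$

has divergence $\mathcal S\gamma$, and it points inwards for $|y|\ge3$.

Fix $\Phi\in C_c^\infty(\mathbb R^3)$, radial about $e_1$ and equal to $-4|x-e_1|^2$ on $B(e_1,2)$. Put

$$K=\max(5,\|\nabla\Phi\|_\infty)\max_i|z_i|,\qquad \epsilon=\frac1{20K},\qquad \hat\psi(y)=\epsilon^{-1}\Phi(\epsilon y).$$

For $\mu_i=\ln\gamma+z_i\hat\psi$ and $|y|\le20K$ we have

$$\nabla\mu_i=-2(1+4z_i\epsilon)(y-y_i),\qquad y_i=\frac{4z_i}{1+4z_i\epsilon}\,e_1,\qquad 3\le|y_i|\le K .$$

Write $\zeta=y-y_i$. If $|\zeta|\ge3K$, then $|y|\ge2K$. Since $|z_i\nabla\hat\psi|\le K$, we get $J_0\cdot\zeta<0$ and $J_0\cdot\nabla\mu_i>0$ there.

**Step 2: The fluxes.** Let $F=\zeta\cdot J_0$, and let $\bar F$ be its mean over spheres centred at $y_i$. By the divergence theorem and Lemma A.1, $\bar F<0$ for $\zeta\neq0$.

Take a radial cut-off $\chi(\zeta)$ equal to one for $|\zeta|\le3K$ and to zero for $|\zeta|\ge6K$. Define

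$$H=\chi\,\Delta_{S^2}^{-1}(F-\bar F),\qquad J_i=J_0+\operatorname{curl}\operatorname{curl}(H\zeta).$$

The function $H$ is smooth also at $\zeta=0$. Indeed, $\Delta_{S^2}^{-1}$ is an average over rotations against an integrable kernel, namely Green's function of $SO(3)$.

We have $\nabla\cdot J_i=\mathcal S\gamma$. The identity $\zeta\cdot\operatorname{curl}\operatorname{curl}(H\zeta)=-\Delta_{S^2}H$ gives

$$\zeta\cdot J_i=(1-\chi)F+\chi\bar F<0\qquad(\zeta\ne0).$$

Together with Step 1, this shows $J_i\cdot\nabla\mu_i>0$ on $\mathbb R^3\setminus\{y_i\}$.

Near $y_i$ we have $\zeta\cdot J_i=\bar F=-\theta|\zeta|^2+O(|\zeta|^4)$, where $\theta=-\frac13\mathcal S\gamma(y_i)>0$. Moreover, $\operatorname{curl}J_i=-\nabla\Delta H\times\zeta$ vanishes at $y_i$. Hence $J_i=-\theta\zeta+O(|\zeta|^2)$.

**Step 3: The charge.** The points $y_i$ do not all coincide, and $\int\Delta\hat\psi=0$. Using a partition of unity and a bump function, we can therefore write

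$$-\Delta\hat\psi=\sum_iz_i\sigma_i,\qquad\sigma_i\in C_c^\infty(\mathbb R^3\setminus\{y_i\}),\qquad\int\sigma_i=0 .$$

Then $\int\mathcal S\sigma_i=0$. Since $\mathbb R^3\setminus\{y_i\}$ is connected, $\mathcal S\sigma_i=\nabla\cdot j_i$ for some $j_i\in C_c^\infty(\mathbb R^3\setminus\{y_i\})^3$. Set

$$\hat c_i=Aa_i\gamma+\sigma_i,\qquad\hat J_i=Aa_iJ_i+j_i,\qquad\hat G_i=\nabla\hat c_i+z_i\hat c_i\nabla\hat\psi .$$

The Poisson equation holds, and $\nabla\cdot\hat J_i=\mathcal S\hat c_i$. By compactness of the supports there is $A_0$ such that, for $A\ge A_0$, we have $\hat c_i>0$ and $\hat J_i\cdot\hat G_i>0$ away from $y_i$.

**Step 4: The tail.** Choose $R\ge3$ such that $B_R$ contains all the supports used so far. We change $\gamma$ for $r=|y|>R$, and $M$ and $J_0$ with it, by prescribing

$$\omega=r^3\gamma/M=rM'/M .$$

The field $J_0$ points inwards if $\omega<1$, and $\gamma'<0$ if $r\omega'<\omega(3-\omega)$. Continue $\omega$ smoothly beyond $R$ so that $0<\omega<1$, $r\omega'<2\omega$, and $\omega=(r^2-1)/(r^2+1)$ for large $r$. Then $M=\alpha(r+1/r)$ for large $r$, with some $\alpha>0$.

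The function $M/r$ decreases. By keeping $\omega\le\frac12$ on a long interval, we can therefore achieve $\alpha\le1/A_0$. Take $A=1/\alpha$. For large $|y|$ this gives $\hat c_i$ as in (5.3) and $\hat J_i=-a_iy/|y|^4$.

Finally, Lemma A.2 provides $\hat\Lambda_i$ with $\hat\Lambda_i\hat G_i=\hat J_i$. For large $|y|$ it is the scalar given in (5.3). ∎

By (5.1) and (5.3), this solution agrees with the outer solution on $C\sqrt{|t|}\le r\le\frac12$. Joining the two gives a smooth positive solution on $\overline\Omega\times[-t_0,0)$, with bounded and uniformly positive definite tensors. It satisfies $c_i\le C/(r^2+|t|)$. As $t\uparrow0$,

$$c_i(t)\to a_ib_0\ \text{ in }L^{4/3},\qquad\psi(t)\to0\ \text{ in }H^1.\tag{5.4}$$

### 5.3 Two expanding solutions

Let $z=(Z,Z,Z,1,-1)$ and $\nu=z/Z$. For $t>0$ we look for radial solutions with scalar diffusivities, in the form

$$Z|z_i|\int_0^rc_i\varrho^2d\varrho=r\,u_i(s),\qquad D_i=\frac{e^{2s}}{2k_i(s)},\qquad s=\ln\frac r{\sqrt t}.$$

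Put $p_i=u_i+\dot u_i$ and $q=u_1+u_2+u_3+u_4-u_5$. Then $Z|z_i|c_i=p_i/r^2$ and $\partial_r\psi=-q/(Zr)$, and (1.1) reduces to

$$\dot u_i=p_i-u_i,\qquad\dot p_i=(2+\nu_iq)p_i-k_i(p_i-u_i).\tag{5.5}$$

Suppose that $k_i=e^{2s}/2$ near $s=-\infty$. In terms of $y=e^s$ and $\hat c_i=p_i/y^2$, solutions that are regular at the origin satisfy

$$\hat c_i'=\nu_i\hat c_i\,\frac qy-\frac12\Big(y\hat c_i-\frac{u_i}y\Big),\qquad u_i=y^2\int_0^1\hat c_i(\theta y)\theta^2d\theta .$$

Picard iteration gives a unique local solution with $\hat c(0)=\sigma$. It is analytic in $y^2$ and depends smoothly on $(\sigma,\nu)$. We call its continuation the *regular solution* with parameter $\sigma$. Given $q$, the pair $(u_i,p_i)$ solves a linear cooperative system, so both components have the sign of $\sigma_i$.

**Proposition 5.2.** There are $Z\in\mathbb N$ and smooth $k_i>0$, proportional to $e^{2s}$ near $-\infty$ and equal to $e^{2s}+2$ near $+\infty$, with the following property. System (5.5) has two different positive regular solutions with the same limit $u^\infty$ at $+\infty$, and $q(u^\infty)=0$. For both solutions,

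$$U=u-u^\infty(1-e^{-2s})$$

and all its derivatives are $O(e^{-ns})$ as $s\to+\infty$, for every $n$.

*Proof.* Take $s_1,k_1,k_2,k_3,f$ and $u^*$ from Lemma A.3. That lemma concerns the first three species in a prescribed external field $f$. We generate this field with the last two species.

First let $\nu_4=\nu_5=0$. The last two species then solve the linear equations $\ddot u-\dot u-2u=-k\dot u$. Let $\bar u$ be a positive regular solution for $k=e^{2s}/2$. It has $\dot{\bar u}>0$, because $\ddot{\bar u}=2\bar u>0$ at any zero of $\dot{\bar u}$. For large $B$ put

$$u_4=B\bar u+f/2,\qquad u_5=B\bar u-f/2,\qquad k_j=\frac{2u_j+\dot u_j-\ddot u_j}{\dot u_j}\quad(j=4,5).$$

These $k_j$ are smooth and positive on $(-\infty,s_1]$, and equal $e^{2s}/2$ for $s\le0$.

Consider the shooting map $\sigma\mapsto u(s_1)$ for all five species. Its last two components are positive multiples of $\sigma_4$ and $\sigma_5$. At the values of $\sigma_4,\sigma_5$ just chosen, its first three components form the map of Lemma A.3. By homotopy invariance and the product rule for the degree,

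$$u^\infty=(u^*,u_4(s_1),u_5(s_1))$$

is a stable double value. It satisfies $q(u^\infty)=0$. It remains a stable double value for $\nu_4=-\nu_5=1/Z$ with $Z$ large. Fix such a $Z$.

Translate $s$ so that $s_1$ is large, and continue with $k_i=e^{2s}+2$ for $s>s_1$. We have

$$\ddot u_i=(1+\nu_iq-k_i)\dot u_i+(2+\nu_iq)u_i .$$

For data at $s_1$ in a fixed compact set, as long as $|u-u(s_1)|\le1$, this gives

$$|\dot u(s)|\le C\exp\big(-\tfrac12e^{2s_1}(s-s_1)\big)+Ce^{-2s}.$$

So the solution is global, its limit $u(\infty)$ depends continuously on $\sigma$, and $|u(\infty)-u(s_1)|\le Ce^{-2s_1}$. Hence $u^\infty$ is a stable double value of $\sigma\mapsto u(\infty)$. This remains true after an $L^1$-small smoothing of the jump of $k_i$ at $s_1$.

Finally, $u^\infty(1-e^{-2s})$ solves (5.5) for large $s$. Therefore $|\ddot U+(e^{2s}+1)\dot U|\le C|U|$, with $U(\infty)=0$. A bound $U=O(e^{-ns})$ thus implies $\dot U,U=O(e^{-(n+2)s})$. Induction, followed by differentiation of the equation, completes the proof. ∎

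Put $a_i=u_i^\infty/(Z|z_i|)$, so that $\sum_iz_ia_i=0$. For small $t>0$, define $D_i=e^{2s}/(2k_i)$ for $r\le\frac12$ and $D_i=\bar D$ for $r\ge\frac14$. The two definitions agree on the overlap by (5.1). The $D_i$ are bounded above and below by positive constants.

**Proposition 5.3.** For small $t_0$, system (1.1) with $\Lambda_i=D_iI$ has two different smooth positive radial solutions on $\overline\Omega\times(0,t_0]$. Both satisfy (5.4) as $t\downarrow0$.

*Proof.* Let $\chi$ be a radial cut-off between $r=\frac14$ and $r=\frac12$. For either solution of Proposition 5.2 put

$$c_i^\sharp=a_i\bar c+\frac{\partial_r(\chi rU_i)}{Z|z_i|r^2},$$

and let $\psi^\sharp$ be the corresponding potential. This pair is the self-similar solution for $r\le\frac14$, up to a function of $t$ added to the potential. It is the outer solution for $r\ge\frac12$. Consequently

$$\partial_tc_i^\sharp=\nabla\cdot\big(D_i(\nabla c_i^\sharp+z_ic_i^\sharp\nabla\psi^\sharp)+R_i\big),$$

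where $R_i$ is radial, supported in the annulus between, and $O(t^n)$ for every $n$. For small $t$ we also have $c_i^\sharp>0$ and

$$\|\nabla\psi^\sharp\|_\infty+\|c^\sharp\|_3\le Ct^{-1/2}.$$

We seek $c=c^\sharp+h$ with $h$ radial and of mean zero. The potential $\psi_h$ of $h$ obeys $\|\nabla\psi_h\|_6\le C\|h\|_2$. Given $h$, let $\mathcal Th$ solve

$$\partial_t(\mathcal Th)_i=\nabla\cdot\big(D_i\nabla(\mathcal Th)_i+F_i\big),\qquad F_i=z_iD_i\big(h_i\nabla\psi^\sharp+(c_i^\sharp+h_i)\nabla\psi_h\big)-R_i,$$

with zero initial value and zero flux. Use the norm

$$\|h\|_*^2=\sup_{0<t\le t_0}t^{-2n}\Big(\|h(t)\|_2^2+\int_0^t\|\nabla h\|_2^2\Big).$$

We have $\|F\|_2\le Ct^{-1/2}\|h\|_2+C\|\nabla h\|_2\|h\|_2+\|R\|_2$. The linear energy estimate therefore gives

$$\|\mathcal Th\|_*\le Cn^{-1/2}\|h\|_*+Ct_0^n\|h\|_*^2+C_nt_0,$$

with $C$ independent of $n$, and the corresponding estimate for differences. Choose first $n$ large and then $t_0$ small. Then $\mathcal T$ is a contraction of the unit ball, and its fixed point gives a solution $c$.

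The negative part $c_i^-$ satisfies $\|c_i^-\|_2\le\|h\|_2\le t^n$. Testing the equation with it gives

$$\frac d{dt}\|c_i^-\|_2^2\le \frac Ct\|c_i^-\|_2^2,$$

again with $C$ independent of $n$. Taking $2n>C$ forces $c_i^-=0$. For $t>0$ the drift is locally bounded in time with values in $L^6$. Parabolic regularity and the strong maximum principle then give smoothness and positivity.

Property (5.4) holds for $c^\sharp$, hence for $c$. The two choices of $c^\sharp$ differ in $L^2$ by at least $C^{-1}t^{-1/4}$, whereas the corrections are at most $t^n$. So the two solutions are different. ∎

### 5.4 Proof of Theorem 2.4

*Proof of (b).* Apply Proposition 5.1 with the valences and amplitudes $a_i$ of Section 5.3. Follow the collapsing solution by either solution of Proposition 5.3. Near $\{t=0,\ x\ne0\}$ the tensors equal $\bar DI$, so they are smooth except at $(0,0)$.

On each side of $t=0$ the solutions are classical and satisfy the energy equality. By (5.4), the concentrations are continuous in $L^1$ at $t=0$, and the energy is continuous there. So the total dissipation is finite, the fluxes are integrable, and (2.3) and the energy equality hold across $t=0$. Estimate (4.5) gives $\sqrt{c_i}\in L^2(-t_0,t_0;H^1)$. ∎

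*Proof of (a).* Let $(0,\tilde c,\tilde\psi)$ be the collapsing solution for $z=(1,-1)$ and $a_1=a_2=1$. Suppose that $(v,c,\psi)$ is a suitable weak solution with the same data and with $c$ bounded.

Then $\sqrt{c_i}$ and $c_i$ belong to $L^2(H^1)$, and $\partial_tc_i\in L^2((H^1)^*)$. Testing with $\ln(c_i+\eta)+z_i\psi$ and letting $\eta\downarrow0$ gives

$$\Big[\mathcal F-\tfrac12\|v\|_2^2\Big]_{-t_0}^t+\int_{-t_0}^t\!\int_\Omega\sum_i\Lambda_ig_i\cdot g_i=\int_{-t_0}^t\!\int_\Omega\rho\nabla\psi\cdot v .\tag{5.6}$$

Subtract this from (2.4). Recall that $\tilde\rho\nabla\tilde\psi$ is a gradient and that $\|\psi-\tilde\psi\|_{H^1}\le C\|c-\tilde c\|_2$. For $t\le t_1<0$ we obtain

$$\|v(t)\|_2^2\le C\int_{-t_0}^t\|c-\tilde c\|_2\|v\|_2 .$$

Testing the difference of the Nernst–Planck equations with $c-\tilde c$ gives

$$\|(c-\tilde c)(t)\|_2^2\le C\int_{-t_0}^t\big(\|c-\tilde c\|_2^2+\|v\|_2^2\big).$$

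By Gronwall's lemma, $c=\tilde c$ for all $t<0$. This contradicts the boundedness of $c$. ∎

### 5.5 Scalar diffusivities

*Proof (of Theorem 2.5).* For $t>0$ the diffusivities are already scalar. We modify the collapsing solution for $t<0$, keeping its initial value and its limit (5.4).

Write $G_i=\nabla c_i+z_ic_i\nabla\psi$ and $J_i=\Lambda_iG_i$. Let $\mathcal O\subset\Omega\times(-t_0,0)$ be the open set on which all $G_i$ are nonzero. It has full measure.

**Step 1: A relaxed constraint.** For $0<\alpha<\beta$ and $w=(G,J)\in\mathbb R^6$, put

$$P=J-\alpha G,\qquad R=\beta G-J,\qquad d(w)=\min(|P|,|R|),$$

$$\mathcal U=\big\{w:(\alpha+\beta)P\cdot R>2\sqrt{\alpha\beta}\,|P||R|\big\}.$$

If $\alpha$ is small and $\beta$ is large, uniform ellipticity gives $w_i=(G_i,J_i)\in\mathcal U$ on $\mathcal O$. On $\mathcal U$ we have $P\cdot R>0$, that is,

$$|J|^2+\alpha\beta|G|^2<(\alpha+\beta)J\cdot G.\tag{5.7}$$

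For $w\in\mathcal U$, the equation $\beta|P|^2-(\alpha+\beta)\lambda P\cdot R+\alpha\lambda^2|R|^2=0$ has a root $\lambda>0$. Define $\bar w=(\bar G,\bar J)$ by

$$(\bar P,\bar R)=\tfrac12\min(1,1/\lambda)\,(P,-\lambda R).$$

The equation for $\lambda$ says precisely that $\bar G\cdot\bar J=0$. Moreover, $|\bar w|\ge d(w)/C$. For $|s|\le1$, passing from $w$ to $w+s\bar w$ multiplies $P$ and $R$ by positive factors, so $w+s\bar w\in\mathcal U$.

**Step 2: A perturbation.** Call a smooth triple $(c,\psi,J)$ a *subsolution* if

- $\partial_tc_i=\nabla\cdot J_i$ and $-\Delta\psi=\rho$,
- $w_i\in\mathcal U$ on $\mathcal O$ for all $i$, and
- it equals the collapsing solution outside a compact subset of $\mathcal O$.

Let $\mathcal H$ be the $L^2$ space on $\Omega\times(-t_0,0)$ with weight $t^2$. It contains the $w_i$ of every subsolution.

Fix a subsolution and an index $i$. By Step 1, continuity and Vitali's covering theorem, there are finitely many disjoint closed cubes in $\mathcal O$, each with a cut-off $0\le\chi\le1$ and a constant vector $\bar w$, such that:

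- $\bar G\cdot\bar J=0$;
- $w_i+s\bar w\in\mathcal U$ on the cube for $|s|\le1$;
- $\|\sum\chi\bar w\|_{\mathcal H}\ge\|d(w_i)\|_{\mathcal H}/C$.

On each cube write $\bar G=\vartheta\mathbf e$, with a unit vector $\mathbf e\perp\bar J$, and put $\Theta=\epsilon^3\vartheta\chi\cos(\mathbf e\cdot x/\epsilon)$. Add to $c_i$, $\psi$ and $J_i$, respectively,

$$\Delta\Theta,\qquad-z_i\Theta,\qquad\nabla\partial_t\Theta+\operatorname{curl}\big(\epsilon\chi\cos(\mathbf e\cdot x/\epsilon)\,\mathbf e\times\bar J\big).$$

The two differential equations are preserved. The field $w_i$ changes by $\chi\sin(\mathbf e\cdot x/\epsilon)\bar w+O(\epsilon)$. The other $w_j$, as well as $c$, $\psi$ and $\nabla\psi$, change by $O(\epsilon)$. For small $\epsilon$ we thus obtain a new subsolution.

As $\epsilon\to0$, the increment of $w=(w_1,\dots,w_N)$ tends weakly to zero in $\mathcal H$, while its norm stays above $\|d(w_i)\|_{\mathcal H}/C$. Because $\bar G\cdot\bar J=0$, the change in $\sum_j\iint t^2J_j\cdot G_j$ tends to zero.

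**Step 3: Iteration.** Apply Step 2 cyclically in $i$, obtaining $w^0,w^1,\dots$ Fix $\eta>0$ small. At stage $n$ choose $\epsilon$ so small that:

- $c$, $\psi$ and $\nabla\psi$ change by at most $2^{-n}\eta|t|$;
- $\sum_j\iint t^2J_j\cdot G_j$ changes by at most $2^{-n}$;
- $|(w^{n+1}-w^n,w^n-w^m)_{\mathcal H}|\le2^{-n}$ for all $m\le n$.

By (5.7) the sequence $w^n$ is bounded in $\mathcal H$. The third condition then shows that $\sum_n\|w^{n+1}-w^n\|_{\mathcal H}^2<\infty$ and that $w^n$ is a Cauchy sequence. The lower bound on the increments gives $d(w_i)=0$ in the limit. Thus $J_i=D_iG_i$ almost everywhere, with a measurable $D_i\in\{\alpha,\beta\}$.

The limit solves (2.1) and (2.3) for $t<0$. It differs from the collapsing solution by at most $2\eta|t|$ in $c$, $\psi$ and $\nabla\psi$. So it has the same initial value, is positive and unbounded, and satisfies (5.4). On $[-t_0,t_1]$ with $t_1<0$ it is bounded and lies in $L^2(H^1)$, so (5.6) gives the energy equality. Both arguments of Section 5.4 now apply with $v=0$. ∎

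## A Appendix

### A.1 Auxiliary results for the collapsing solution

**Lemma A.1.** If $b=|y_*|\ge3$ and $R>0$, then $\int_{B(y_*,R)}(1-|y|^2)e^{-|y|^2}dy<0$.

*Proof.* Let $f(r)=r^2e^{-r^2}$. The integral over the sphere of radius $s$ about $y_*$ is $\frac{\pi s}b\big(f(b+s)-f(b-s)\big)$. So the integral over the ball equals

$$\frac\pi b\int_{b-R}^{b+R}(r-b)f(r)\,dr .$$

For $R\le b-1$ this is negative, since $f$ decreases on $[1,\infty)$. For $R>b-1$, the positive part of the last integral is at most $\int_3^\infty rf=5e^{-9}$, while its negative part is at least $\int_1^2f\ge4e^{-4}$. ∎

**Lemma A.2.** Let $G,J$ be smooth fields on $\mathbb R^3$ with $J\cdot G>0$ for $\zeta\neq0$. Suppose that near $\zeta=0$ we have $G=-\vartheta\zeta$ with a smooth $\vartheta>0$, and $J=-\theta\zeta+O(|\zeta|^2)$ with a constant $\theta>0$. Then $J=\Lambda G$ for a smooth, symmetric, positive definite $\Lambda$. Outside a small ball, $\Lambda$ is scalar wherever $J$ and $G$ are parallel.

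*Proof.* For $\zeta\ne0$ take

$$\Lambda=\frac{J\otimes J}{J\cdot G}+\frac{J\cdot G}{|G|^2}\Big(I-\frac{G\otimes G}{|G|^2}\Big).$$

Near zero, $J+\theta\zeta$ is a combination of the fields $\zeta_j\zeta_ke_l$ with smooth coefficients. With $E_{jk}=e_j\otimes e_k+e_k\otimes e_j$ we have

$$\zeta_j\zeta_ke_l=\tfrac12(\zeta_jE_{kl}+\zeta_kE_{jl}-\zeta_lE_{jk})\zeta .$$

Hence $J=-(\theta I+B)\zeta$ with $B$ smooth and symmetric and $B(0)=0$. So $\Lambda=(\theta I+B)/\vartheta$ works near zero. A partition of unity joins the two choices. ∎

### A.2 Three species in an external field

**Lemma A.3.** Consider (5.5) for $i=1,2,3$, with $\nu_i=1$ and $q=u_1+u_2+u_3+f(s)$. There are $s_1>0$ and smooth functions $k_i>0$ and $f$ on $(-\infty,s_1]$, with $k_i=e^{2s}/2$ and $f=0$ for $s\le0$, such that the following holds. The shooting map $\sigma\mapsto u(s_1)$, on positive parameters $\sigma$, has a stable double value $u^*$, and $f(s_1)=-(u_1^*+u_2^*+u_3^*)$.

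*Proof.* **Step 1: Attainable maps.** Piecewise constant controls $k_i\ge0$ and $f$ on a bounded interval define a transition map of $(u,p)\in\mathbb R^6$. Call a continuous map *attainable* if on every compact set it is a uniform limit of transition maps. Compositions and locally uniform limits of attainable maps are attainable.

A large control $f$ on a short interval gives $p\mapsto Kp$, for any $K>0$. A large control $k_i$ on a short interval gives $p_i\mapsto\theta p_i+(1-\theta)u_i$, for any $\theta\in(0,1)$. From these we obtain three operations, each of which changes only one component.

- *Reset:* $p_i\mapsto u_i$. Let $\theta\to0$.
- *Scale:* $p_i\mapsto\theta p_i$, for any $\theta>0$. Conjugate the second map by the first and let $K\to\infty$. This gives $\theta<1$, and combining with the first map gives all $\theta>0$.
- *Add:* $u_i\mapsto u_i+p_i$. Scale $p_i$ by $K$, flow with zero controls for time $1/K$, scale back, and let $K\to\infty$.

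In particular, $(u,p)\mapsto(Au,Au)$ is attainable for $A>1$. The three operations commute with dilations of $(u,p)$.

Next, flow with $k=0$ and $f=-Ab$ for time $\beta/A$, and use the variables $(u,p)/A$. As $A\to\infty$, this map converges locally uniformly to

- *Kick$(b)$:* $p\mapsto p\exp\big(\beta(u_1+u_2+u_3-b)\big)$, with $u$ unchanged.

**Step 2: A non-injective composition.** Starting from $u=p=x$, perform the following operations in order:

1. Kick(3).
2. Reset $p_1$ and $p_2$; add for $i=2$; Kick(4).
3. Add for $i=3$; reset $p_2$; Kick(5).
4. Add for $i=1$ and $i=2$.

The final value $x'=\Phi(x)$ of $u$ is

$$x_1'=x_1(1+e^{\theta_2+\theta_3}),\qquad x_2'=2x_2(1+e^{\theta_3}),\qquad x_3'=x_3(1+e^{\theta_1+\theta_2}),\tag{A.1}$$

where

$$\theta=\beta\,\big(x_1+x_2+x_3-3,\ \ x_1+2x_2+x_3-4,\ \ x_1+2x_2+x_3'-5\big).\tag{A.2}$$

Fix a positive $x'$ and use (A.1) to express $x$ through $\theta$. Then (A.2) becomes $\theta-\beta\,\mathsf G(\theta)=0$, with $\mathsf G$ smooth and bounded. Its solutions correspond bijectively to the preimages of $x'$, and its degree on a large ball is $1$.

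For $x'=(2,4,2)$, the point $\theta=0$ is a solution, and

$$-2\,D\mathsf G(0)=\begin{pmatrix}1&2&2\\1&2&3\\0&1&3\end{pmatrix}$$

has determinant $-1$. For large $\beta$ this solution therefore has index $-1$, and the rest of the ball carries degree $2$. So every $x'$ near $(2,4,2)$ has at least two positive preimages. By Sard's theorem, one such point $x^*$ is a regular value of $\Phi$. It is thus a stable double value.

**Step 3: Conclusion.** The map $\sigma\mapsto u(0)$ is a diffeomorphism near $\sigma=0$, since its derivative there is a positive multiple of the identity. It preserves the sign of each component. For large $\lambda$, the point $x^*$ is therefore a stable double value of $\sigma\mapsto\Phi(\lambda u(0))$.

Apply the map $(u,p)\mapsto(\lambda Au,\lambda Au)$, followed by the operations of Step 2 at amplitude $A$. For large $A$, the point $u^*=Ax^*$ is a stable double value of the resulting map of $\sigma$. It remains one for a sufficiently close transition map on some interval $[0,s_1]$.

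Transition maps depend continuously on the controls in $L^1$. We can therefore make the controls smooth, make the $k_i$ positive, and give them the required values for $s\le0$ and at $s_1$. ∎
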